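\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\sa}{\sigma_{\mathrm a}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\lin}{\mathrm{lin}}

\title{Sharp size of concentrating and oscillating data\\ for nonlinear Schr\"odinger systems}
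\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\textbf{Abstract.}
We determine how large concentrating or fast oscillating data can be, if the nonlinear Schr\"odinger systems of M\'etivier and Rauch are to be solvable on a time interval independent of the wavelength $\e$. For data of amplitude $\e^\s$ in $\R^d$ and coefficients of order $p$, Baldi and Haus obtained the sufficient conditions $\s>(1+d/2)/p$ (oscillating data, $p\ge2$) and $\s>1/p$ (concentrating data). We prove that, for all $d,p\ge1$, the exact conditions in the class of systems with nonzero dispersion coefficients are $\s\ge1/p$ and $\s\ge\max\{0,1/p-d/2\}$ respectively. If a dispersion coefficient is allowed to vanish, the exact condition is $\s\ge 1/p$ in both cases. Existence holds in $H^s$ for every $s>d/2+1$, without loss of derivatives. Below the thresholds we construct solutions whose lifespan tends to zero with $\e$.

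\emph{MSC2020:} 35Q55, 35B25, 35B44, 35G55.
\end{small}

\begin{scriptsize}
\tableofcontents
\end{scriptsize}

\section{Introduction}

This paper concerns a singular perturbation problem for systems of Schr\"odinger equations coupled by quasilinear terms of first order. Under certain ``transparency'' conditions, M\'etivier and Rauch \cite{MR} showed that these systems are locally well posed in $H^s(\R^d)$ for $s>d/2+1$. Texier and Zumbrun \cite{TZ} considered data of amplitude $\e^\s$ that concentrate or oscillate at a small scale $\e$, and looked for exponents $\s$ such that the existence time stays bounded away from zero as $\e\to0$. Their range of exponents was enlarged by Ekeland and S\'er\'e \cite{ES}, and then by Baldi and Haus \cite{BH}. These three papers use Nash--Moser theorems, and they give sufficient conditions only.

Here we find the exact range of $\s$, for both kinds of data, in every dimension and for every order of the nonlinearity. The result is Theorem \ref{thm:main}. Section \ref{sec:informal} explains informally where the thresholds come from, and Remark \ref{rem:comparison} compares them with the earlier ones.

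In Sections \ref{sec:FS}--\ref{sec:ball} we treat general data in a semiclassical Sobolev ball, which include the concentrating ones. We replace the radius $\e^{1/p+d/2}$ of \cite{BH} with $\e^{\max\{1/p,\,d/2\}}$ (Theorem \ref{thm:ball}). The gain comes from dispersion. We combine the normal form of \cite{MR,TZ}, the frequency envelopes of Tao \cite{Tao}, and Strichartz estimates on time intervals depending on the frequency, as in \cite{BGT,KTz}. The borderline case $d=2$, $p=1$ also needs Bourgain's bilinear estimate \cite{Bo}.

Oscillating data do not disperse in a time of order one, and Sections \ref{sec:profile}--\ref{sec:osc} use a different argument (Theorem \ref{thm:osc}). In \cite{BH} the free flow is estimated directly in $L^\infty$, but the correction to it is estimated by Sobolev embedding, which costs a factor $\e^{-d/2}$. We avoid this cost by treating the phase as an additional periodic variable, as in the singular equations of nonlinear geometric optics \cite{JMR}. An anisotropic norm and a truncation of the datum allow us to do so at the regularity of \cite{MR}.

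In Sections \ref{sec:resonant}--\ref{sec:blow} we prove that the thresholds cannot be lowered (Theorem \ref{thm:blow}). The idea of producing blow-up with a triangular system in mass resonance is due to Ozawa and Sunagawa \cite{OS}. Their example relies on the Hopf--Cole transformation and is not in the class considered here. In ours, a free wave amplifies two of its harmonics exponentially, and these force a fourth component to blow up. The last step uses the test function method, as in \cite{IW}.

\section{The thresholds: an informal explanation}\label{sec:informal}

Nothing in this section is used in the proofs. Consider a wave packet $\rho\,\ph(x)e^{ix\cdot\xi_0/\e}$. Under the free flow it travels fast, but it keeps its amplitude $\rho$ for a time of order one. A nonlinearity of size $|v|^p|\nabla v|$ acts on it at the rate $\rho^p/\e$. If no cancellation occurs, the packet should therefore survive for a time $\e\rho^{-p}$. With $\rho=\e^\s$, this suggests the condition $\s\ge1/p$.

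A concentrating datum $\e^\s a(x/\e)$ starts to spread after a time $\e^2$, so that larger amplitudes should be allowed. There are two obstructions. First, the profiles $a(x)=\e^{d/2}\ph(\e x)e^{ix\cdot\xi_0}$ are bounded in $H^s$, and for them $\e^\s a(x/\e)$ is a wave packet of amplitude $\e^{\s+d/2}$. This suggests $\s+d/2\ge1/p$. Second, the order $p$ describes the nonlinearity only near $v=0$, which suggests $\s\ge0$. Our results say that there is no other obstruction.

\section{The singular perturbation problem and the results}\label{sec:results}

Let $v=(v_1,\dots,v_N)\in\C^N$ be a function of $t\ge0$ and $x\in\R^d$, $d\ge1$. We study
\begin{equation}\label{sys}
\pa_tv_j+i\lambda_j\Delta v_j=\sum_{k=1}^N\sum_{\ell=1}^d\big(b_{\ell jk}(v)\,\pa_{x_\ell}v_k+c_{\ell jk}(v)\,\pa_{x_\ell}\overline{v_k}\big),\qquad j=1,\dots,N,
\end{equation}
under the hypotheses of \cite{BH}.

\begin{assumption}\label{ass}
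The functions $b_{\ell jk},c_{\ell jk}$ are $C^\infty$ on $\C^N\simeq\R^{2N}$, and they are $O(|v|^p)$ as $v\to0$, for an integer $p\ge1$. Moreover:

$(i)$ the numbers $\lambda_j$ are real and pairwise distinct;

$(ii)$ $c_{\ell jk}=c_{\ell kj}$ whenever $\lambda_j+\lambda_k=0$;

$(iii)$ the functions $b_{\ell jj}$ are real valued.
\end{assumption}

We then call \eqref{sys} a \emph{system of order $p$}. We call it \emph{dispersive} if all the $\lambda_j$ are nonzero, that is, if each of its equations is a genuine Schr\"odinger equation.

Throughout the paper $s>d/2+1$ is a fixed real number. By Theorems 1.5 and 2.8 of \cite{MR}, for every $v_0\in H^s(\R^d)$ there are $T>0$ and a unique solution $v\in C([0,T],H^s)$ with $v(0)=v_0$. We denote by $T^*(v_0)\in(0,\infty]$ the lifespan of the maximal solution. The data of \cite{TZ,ES,BH} are $v_0=\e^\s a_\e$, where $0<\e\le1$ and
\begin{equation}\label{data}
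a_\e(x)=a(x/\e)\quad\text{(concentrating)},\qquad a_\e(x)=a(x)e^{ix\cdot\xi_0/\e}\quad\text{(oscillating)},
\end{equation}
with $\xi_0\in\R^d\setminus\{0\}$ fixed. Put $\sa=d/2$ in the first case and $\sa=0$ in the second. We use the norms
\[
\|f\|_{H^r_\e}:=\|(1-\e^2\Delta)^{r/2}f\|_{L^2},\qquad
\|v\|_{C^1_\e H^r_\e}:=\sup_{[0,T]}\|v\|_{H^r_\e}+\e^2\sup_{[0,T]}\|\pa_tv\|_{H^{r-2}_\e}.
\]
To our knowledge, the best result available is the following.

\begin{theorem}[Theorems 3.4 and 3.5 in \cite{BH}]\label{thm:BH}
Consider a system of order $p$, let $T>0$, and let $\e$ be small enough.

(i) If $s>d/2+4$, $c$ is a small constant and $\|v_0\|_{H^s_\e}\le c\,\e^{1/p+d/2}$, there is a solution in $C([0,T],H^s)$.

(ii) If $p\ge2$, $s>\max\{d+4,6\}$, $\s>(1+d/2-\sa)/p$ and $\|a\|_{H^s}\le1$, there is a solution in $C([0,T],H^{s-1})$ with datum $\e^\s a_\e$.
\end{theorem}

For $\s\in\R$, define
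\[
T_\e(\s):=\inf\big\{T^*(\e^\s a_\e):\|a\|_{H^s}\le1\big\}.
\]
This is our main result.

\begin{theorem}\label{thm:main}
Let $d,p\ge1$ and $s>d/2+1$, and consider either of the two cases in \eqref{data}.

(i) \emph{(Dispersive systems)} One has $\liminf_{\e\to0}T_\e(\s)>0$ for every dispersive system of order $p$ if and only if
\begin{equation}\label{threshold}
\s\ge\s_*:=\max\Big\{0,\ \frac1p-\sa\Big\}.
\end{equation}

(ii) \emph{(General systems)} One has $\liminf_{\e\to0}T_\e(\s)>0$ for every system of order $p$ if and only if $\s\ge1/p$.

(iii) \emph{(Away from the threshold)} In both (i) and (ii), if $\s$ is above the threshold, then $T_\e(\s)\to\infty$ for every system in the class. If $\s$ is below it, there are a system in the class and a profile $a\in H^\infty$, independent of $\e$, with $\|a\|_{H^s}\le1$ and $T^*(\e^\s a_\e)\to0$.
\end{theorem}

It follows from three quantitative statements. For a system that is not dispersive, put $\kappa:=1$. For a dispersive system, put
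\begin{equation}\label{kappa}
\kappa:=\begin{cases}
\max\{0,1-p/4\}&\text{if }d=1,\\
\max\{0,1-p/2\}&\text{if }d\ge2,\ (d,p)\ne(2,2),\\
\text{any fixed number in }(0,1/2]&\text{if }d=p=2.
\end{cases}
\end{equation}
Constants may depend on the system and on $d,p,s,\kappa,\xi_0$. They never depend on $\e$, $\rho$ or, unless indicated, $T$.

\begin{theorem}\label{thm:ball}
For every system of order $p$ there is $c>0$ with the following properties.

(i) \emph{(Existence)} Let $\e,\rho\in(0,1]$ and $T>0$. If
\[
\|v_0\|_{H^s_\e}\le\rho\,\e^{d/2},\qquad\Theta:=\e\rho^p(1+T\e^{-2})^\kappa\le c,
\]
then $T^*(v_0)>T$. In particular the solution is global when $\kappa=0$.

(ii) \emph{(Estimates and higher regularity)} If moreover $v_0\in H^r$ with $r\ge s$, then $v\in C([0,T],H^r)\cap C^1([0,T],H^{r-2})$ and
\begin{equation}\label{est}
\|v\|_{C^1_\e H^r_\e}\le C_r\|v_0\|_{H^r_\e},\qquad
\|v-v^{\rm free}\|_{C^1_\e H^{r-1}_\e}\le C_r\,\Theta\,\|v_0\|_{H^r_\e},
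\end{equation}
where $v^{\rm free}_j:=e^{-it\lambda_j\Delta}v_{0,j}$.

(iii) \emph{(Size of the ball)} If the system is dispersive, then for every $T>0$ there is $c_T>0$ such that (i) and (ii) apply, for all $\e\in(0,1]$, to all data with
\begin{equation}\label{ball}
\|v_0\|_{H^s_\e}\le c_T\,\e^{\max\{1/p,\,d/2\}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:osc}
For every system of order $p$ there is $c>0$ with the following properties.

(i) \emph{(Existence)} Let $\e,\rho\in(0,1]$ and $T>0$. If
\[
v_0(x)=\rho\,a(x)e^{ix\cdot\xi_0/\e},\qquad\|a\|_{H^s}\le1,\qquad\Theta:=\e\rho^p(1+T\e^{-2})\le c,
\]
then $T^*(v_0)>T$.

(ii) \emph{(Estimates and higher regularity)} If moreover $a\in H^r$ with $r\ge s$, then the conclusions of Theorem \ref{thm:ball}(ii) hold with this $\Theta$.
\end{theorem}

\begin{theorem}\label{thm:blow}
For all $d,p\ge1$ there is a dispersive system of order $p$, with $N=4$, for which (i) and (ii) hold. All the profiles below satisfy $\|a\|_{H^s}\le1$.

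(i) \emph{(Oscillating data)} There is $a\in C_c^\infty$ such that, for every $\s<1/p$ and all small $\e$,
\[
T^*(\e^\s a_\e)\le C\e^{1-p\s}\quad\text{if }p\ge3,\qquad
T^*(\e^\s a_\e)\le C\e^{1-p\s}|\log\e|\quad\text{if }p\le2.
\]

(ii) \emph{(Concentrating data)} For every $\s<\max\{0,1/p-d/2\}$ there is $a\in H^\infty$ such that $T^*(\e^\s a_\e)\to0$ as $\e\to0$.

(iii) \emph{(Vanishing dispersion)} There are a system of order $p$ with $N=1$, $\lambda_1=0$, and $a\in C_c^\infty$, such that $T^*(\e^\s a_\e)\le C\e^{1-p\s}$ for all $\s$ and all small $\e$, in both cases \eqref{data}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements below the thresholds are contained in Theorem \ref{thm:blow}. Let $\s_0\ge0$ be the relevant threshold, $\s\ge\s_0$, and $\rho=\e^\s$. For concentrating data we apply Theorem \ref{thm:ball}, since $\|a_\e\|_{H^s_\e}=\e^{d/2}\|a\|_{H^s}$. For oscillating data we apply Theorem \ref{thm:osc}, and read $\kappa=1$ in what follows. In every case $1+p\s_0\ge2\kappa$, so that
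\[
\Theta=\e^{1+p\s-2\kappa}(\e^2+T)^\kappa\le\e^{p(\s-\s_0)}(\e^2+T)^{(1+p\s_0)/2}.
\]
If $\s>\s_0$, this tends to zero for every $T$. If $\s=\s_0$, it is at most $c$ for small $T$ and $\e$.
\end{proof}

\begin{remark}[\emph{Comparison with previous results}]\label{rem:comparison}
The conditions on $\s$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & oscillating & concentrating\\ \hline
\cite{ES}, for $d,p\ge2$ & $\s>\frac{dp}{2(p-1)}$ & $\s>\frac{d}{2(p-1)}$\\
\cite{BH} & $\s>\frac1p+\frac d{2p}$ & $\s>\frac1p$\\
exact, all systems & $\s\ge\frac1p$ & $\s\ge\frac1p$\\
exact, dispersive systems & $\s\ge\frac1p$ & $\s\ge\max\{0,\frac1p-\frac d2\}$
\end{tabular}
\end{center}
The range of \cite{TZ} is contained in that of \cite{BH}. For dispersive systems and concentrating data, we cover the whole range $\s>0$ in which the problem was posed, unless $d=p=1$; in that case the threshold is $1/2$. By Theorem \ref{thm:blow}(ii), the exponent in \eqref{ball} is optimal.

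We also remove the loss of one derivative in Theorem \ref{thm:BH}(ii), and we lower the required regularity to that of \cite{MR}. In the range of Theorem \ref{thm:BH}(ii), the second inequality in \eqref{est} gives back the bound $O(\e^{\s+d/2})$ proved in \cite{BH} for $v-v^{\rm free}$.
\end{remark}

\begin{remark}[\emph{Meaning of optimality}]
The thresholds are those of classes of systems. A particular system can do better; see for instance \cite{Hi} for a quadratic system that is well posed at much lower regularity. For $0\le\s<1/p$, Theorems \ref{thm:osc} and \ref{thm:blow} also show that the shortest lifespan of oscillating data has the exact order $\e^{1-p\s}$, except in the dispersive class with $p\le2$. There the two bounds differ by a factor $|\log\e|$, which we have not removed.
\end{remark}

\section{Functional setting}\label{sec:FS}

\textbf{Rescaling.} Put $w(t,x):=\rho^{-1}(v,\overline v)(\e^2t,\e x)$ and $\delta:=\e\rho^p$. Then \eqref{sys} becomes
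\begin{equation}\label{w}
\mL w:=\pa_tw+iA\Delta w=\delta\,G(w)\cdot\nabla w,\qquad G(w)\cdot\nabla:=\sum_\ell G_\ell(w)\pa_{x_\ell},
\end{equation}
on the interval $[0,\tau_1]$, $\tau_1:=T\e^{-2}$. Here
\[
A=\mathrm{diag}(\omega_1,\dots,\omega_{2N}):=\mathrm{diag}(\lambda,-\lambda),\qquad
G_\ell(z):=\rho^{-p}\begin{pmatrix}b_\ell&c_\ell\\ \overline{c_\ell}&\overline{b_\ell}\end{pmatrix}(\rho z_1,\dots,\rho z_N)
\]
for $z\in\C^{2N}$, with $b_\ell=(b_{\ell jk})_{j,k}$ and $c_\ell=(c_{\ell jk})_{j,k}$. By Assumption \ref{ass}, each $G_\ell$ takes values in
\[
\mT:=\{F\in\C^{2N\times2N}:F_{jk}=\overline{F_{kj}}\text{ whenever }\omega_j=\omega_k\},
\]
and, uniformly in $\rho\in(0,1]$,
\begin{equation}\label{G}
|\pa^\alpha G(z)|\le C_{\alpha,R}\,|z|^{\max\{p-|\alpha|,0\}}\qquad\text{for }|z|\le R.
\end{equation}
The norm $\|v\|_{H^r_\e}$ equals $2^{-1/2}\rho\,\e^{d/2}\|w\|_{H^r}$. A \emph{solution} of \eqref{w} on a compact interval $I$ is always in $C(I,H^s)$, so that $\mL w\in C(I,H^{s-1})$. We write $\|\cdot\|_q$ for the $L^q$ norm in space, $L^q_IX$ for $L^q(I,X)$, and $\lesssim$ for inequality up to a constant.

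\medskip
\textbf{Frequency envelopes.} In Sections \ref{sec:FS}--\ref{sec:osc} and in the Appendix, the frequencies $n,m,k$ run over $\{1,2,4,\dots\}$. Let $S_n$ be the Fourier multiplier $\chi(\xi/n)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Put $S_n:=0$ for $n<1$, $P_n:=S_n-S_{n/2}$ and $w_n:=P_nw$.

An \emph{envelope of order} $L\ge s$ is a positive sequence $\g=(\g_n)$ such that
\[
2^{-L}\g_n\le\g_{2n}\le2^{-3/2}\g_n.
\]
It satisfies, with constants depending only on $L$,
\begin{equation}\label{sums}
\sum_{m\ge n/8}\frac mn\,\g_m\lesssim\g_n,\qquad\sum_{m\le n}\Big(\frac mn\Big)^{L+1}\g_m\lesssim\g_n.
\end{equation}
We define
\[
|f|_\g:=\sup_n\frac{\|P_nf\|_2}{\g_n},\qquad
[w]_{n,I}:=\|w_n\|_{L^\infty_IL^2}+\frac1n\|\mL w_n\|_{L^1_IL^2},\qquad
Y_\g(I):=\sup_n\frac{[w]_{n,I}}{\g_n}.
\]
When we bound $Y_\g(I)$ for a solution in terms of its datum, we may assume that $Y_\g(I)$ is finite. Indeed this is true for $\g_n+\eta n^{-s}$, which is an envelope of the same order, and one can let $\eta\to0$ at the end.

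If $0\ne f\in H^r$ and $r\ge s$, then $\g_n:=\sum_m\min\{(m/n)^{r+1},(m/n)^{3/2}\}\|P_mf\|_2$ is an envelope of order $r+1$. Since $r>3/2$, Young's inequality gives
\begin{equation}\label{env}
|f|_\g\le1,\qquad\|n^r\g_n\|_{\ell^2}\le C_r\|f\|_{H^r}.
\end{equation}

\section{Energy estimates}\label{sec:energy}

\textbf{The linear problem.} We need one $L^2$ estimate in two settings: on $\R^d$ with $D=\nabla$, and on $\R^d_y\times\T_\theta$, $\T=\R/2\pi\mathbb Z$, with $D=\e\nabla_y+\xi_0\pa_\theta$. In both, put
\begin{gather*}
\Delta_D:=\sum_\ell D_\ell^2,\qquad K:=D(1-\Delta_D)^{-1},\qquad\|F\|_{(1)}:=\|F\|_\infty+\|DF\|_\infty,\\
\mR(F,g):=|DF|\,\big(|g|+|DKg|\big)+\big(|F|+|\Delta_DF|+|\pa_tF|\big)|Kg|.
\end{gather*}
The operators $K_\ell$ and $D_jK_\ell$ have norm at most $1$ on $L^2$. The next lemma is the normal form of \cite{MR,TZ}, written as a modified energy.

\begin{lemma}\label{lem:L2}
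There are $\eta_0,C>0$, depending only on $A$ and $d$, with the following property. Let $I=[t_0,t_1]$, and let $F_1,\dots,F_d\in C(I,W^{2,\infty})\cap C^1(I,L^\infty)$ take values in $\mT$, with $\|F\|_\infty\le\eta_0$. Let $J$ be a scalar Fourier multiplier with symbol in $[0,1]$. If $h\in C(I,H^1)\cap C^1(I,H^{-1})$, $f\in C(I,L^2)$ and
\[
\pa_th+iA\Delta_Dh=J(F\cdot DJh)+f,
\]
then
\begin{equation}\label{L2}
\|h(t)\|_2\le2\|h(t_0)\|_2+C\int_{t_0}^t\big(\|\mR(F,Jh)\|_2+\|F\|_{(1)}^2\|h\|_2+\|f\|_2\big)\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_\ell$ have the entries $(F_\ell-F_\ell^*)_{jk}/(i(\omega_j-\omega_k))$ if $\omega_j\ne\omega_k$, and $0$ otherwise. Since $F_\ell\in\mT$, we have $i[A,M_\ell]=F_\ell-F_\ell^*$. Put
\[
g:=Jh,\qquad\mM:=\sum_\ell M_\ell K_\ell,\qquad E:=\|h\|_2^2+\Re\langle\mM g,g\rangle.
\]
For small $\eta_0$, $\frac12\|h\|_2^2\le E\le\frac32\|h\|_2^2$. The equation gives
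\begin{align*}
E'={}&2\Re\langle F\cdot Dg,g\rangle+\Re\langle[iA\Delta_D,\mM]g,g\rangle+\Re\langle(\pa_t\mM)g,g\rangle\\
&+\Re\big\langle(\mM+\mM^*)\big(J^2(F\cdot Dg)+Jf\big),g\big\rangle+2\Re\langle f,h\rangle.
\end{align*}
By integration by parts and by the identity $\Delta_DK=K-D$,
\begin{align*}
2\Re\langle F\cdot Dg,g\rangle&=\Re\langle(F-F^*)\cdot Dg,g\rangle-\sum_\ell\Re\langle(D_\ell F_\ell^*)g,g\rangle,\\
[iA\Delta_D,\mM]&=(F-F^*)\cdot(K-D)+iA\sum_\ell\big(2(DM_\ell)\cdot D+(\Delta_DM_\ell)\big)K_\ell.
\end{align*}
The terms of first order cancel. Hence the first line of $E'$ is $O(\|\mR(F,g)\|_2\|h\|_2)$.

The operators $\mM+\mM^*$ and $(\mM+\mM^*)D_j$ have norm $O(\|F\|_{(1)})$ on $L^2$, and
\[
J^2(F\cdot Dg)=\sum_j\big\{D_jJ^2(F_jg)-J^2((D_jF_j)g)\big\}.
\]
Also $\mM$ has norm $O(\eta_0)$. So the second line is $O(\|F\|_{(1)}^2\|h\|_2^2+\|f\|_2\|h\|_2)$. Integrating the resulting inequality for $\sqrt E$ gives \eqref{L2}.
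\end{proof}

\textbf{The nonlinear problem.} For a solution $w$ of \eqref{w}, put $\beta(t):=\delta\|w(t)\|_{W^{1,\infty}}^p$.

\begin{lemma}\label{lem:energy}
For every $R>0$ there is $\delta_0(R)\in(0,1]$ with the following property. Let $\delta\le\delta_0(R)$, and let $w$ solve \eqref{w} on $I=[t_0,t_1]$ with $\|w\|_{W^{1,\infty}}\le R$. Then, for every envelope $\g$ of order $L$,
\begin{equation}\label{energy}
\|\mL w_n\|_2\le C\beta\,n\g_n|w|_\g,\qquad Y_\g(I)\le2|w(t_0)|_\g\exp\Big(C\int_I\beta\,dt\Big),
\end{equation}
where $C$ depends on $R$ and $L$.
\end{lemma}

\begin{proof}
We have $\mL w_n=F^n\cdot\nabla w_n+f^n$, where
\begin{equation}\label{Ff}
F^n:=\delta G(S_nw),\qquad f^n:=\delta[P_n,G(w)]\cdot\nabla w+\delta\big(G(w)-G(S_nw)\big)\cdot\nabla w_n.
\end{equation}
For small $\delta_0$, $\|F^n\|_\infty\le\eta_0$. By Bernstein's inequality and \eqref{w}, the functions $\Delta S_nw$ and $\pa_tS_nw$ are $O(n\|w\|_{W^{1,\infty}})$. So \eqref{G} gives $\|F^n\|_{(1)}\lesssim\beta$ and $\|\Delta F^n\|_\infty+\|\pa_tF^n\|_\infty\lesssim n\beta$. Since $\|Kw_n\|_2\lesssim n^{-1}\|w_n\|_2$ and $\beta\lesssim1$,
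\begin{equation}\label{Rn}
\|\mR(F^n,w_n)\|_2+\|F^n\|_{(1)}^2\|w_n\|_2+n^{-1}\|F^n\cdot\nabla w_n\|_2\lesssim\beta\g_n|w|_\g.
\end{equation}

To estimate $G(w)$, use Meyer's telescopic sum \cite{Me}:
\[
G(w)=\sum_mg_mw_m,\qquad g_m:=\int_0^1dG(S_{m/2}w+\zeta w_m)\,d\zeta.
\]
By \eqref{G} and Bernstein's inequality, $\|\pa^\alpha(g_mw_m)\|_2\lesssim m^{|\alpha|}\|w\|_\infty^{p-1}\|w_m\|_2$ for every $\alpha$. Hence, by \eqref{sums},
\begin{equation}\label{moser}
\|P_nG(w)\|_2\lesssim\|w\|_\infty^{p-1}\sum_m\min\{1,(m/n)^{L+1}\}\|w_m\|_2\lesssim\|w\|_\infty^{p-1}\g_n|w|_\g.
\end{equation}

We claim that
\begin{equation}\label{fn}
\|f^n\|_2\lesssim\beta\g_n|w|_\g.
\end{equation}
For the second term of $f^n$ this follows from $\|w-S_nw\|_\infty\lesssim n^{-1}\|\nabla w\|_\infty$. For the first, write
\[
[P_n,G(w)]\cdot\nabla w=\sum_{m\ge n/4}[P_n,G(w)]\cdot\nabla w_m+P_n\big(G(w)\cdot\nabla S_{n/8}w\big).
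\]
The commutator has norm $O(n^{-1}\|\nabla(G(w))\|_\infty)$ on $L^2$, so the sum is estimated by \eqref{sums}. In the last term only the pieces $P_mG(w)$ with $n/4\le m\le4n$ contribute. We estimate them by \eqref{moser}, and $\nabla S_{n/8}w$ in $L^\infty$. This proves \eqref{fn}.

The first inequality in \eqref{energy} follows from \eqref{Rn} and \eqref{fn}. Together with Lemma \ref{lem:L2} for $J=1$, these bounds give
\[
Y_\g([t_0,t])\le2|w(t_0)|_\g+C\int_{t_0}^t\beta(t')\,Y_\g([t_0,t'])\,dt',
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemma}[Continuation]\label{lem:cont}
Let $w$ be the maximal solution of \eqref{w} corresponding to $v_0$, defined on $[0,\tau^*)$, and let $\delta\le\Theta\le\delta_0(R)$. Assume that on every interval $I=[0,\tau]\subset[0,\tau_1]\cap[0,\tau^*)$ one has $\|w\|_{W^{1,\infty}}\le R$ and
\begin{equation}\label{goal}
\|w_n\|_{L^\infty_IL^2}\le C_L\g_n,\qquad\|\mL w_n\|_{L^1_IL^2}\le C_L\Theta\,n\g_n
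\end{equation}
for all $L$ and all envelopes of order $L$ with $|w(0)|_\g\le1$. Then $T^*(v_0)>T$, and the conclusions of Theorem \ref{thm:ball}(ii) hold.

Given the bound by $R$, condition \eqref{goal} holds as soon as $\int_I\beta\,dt\lesssim\Theta$.
\end{lemma}

\begin{proof}
Assume $v_0\neq0$, and let $\g$ be given by \eqref{env} for $f=w(0)$, first with $r=s$. Suppose $\tau^*\le\tau_1$. By \eqref{goal} and Duhamel's formula, each $w_n(t)$ converges in $L^2$ as $t\to\tau^*$. By dominated convergence in $n$, $w(t)$ converges in $H^s$. The local existence theorem then extends $w$, a contradiction.

For general $r$, the same argument gives $w\in C([0,\tau_1],H^r)$ with $\|w\|_{H^r}\lesssim\|w(0)\|_{H^r}$. By \eqref{energy}, $\|\mL w\|_{H^{r-1}}\lesssim\delta\|w(0)\|_{H^r}$. By \eqref{goal} and Duhamel's formula,
\[
\|w-e^{-itA\Delta}w(0)\|_{H^{r-1}}\lesssim\Theta\|w(0)\|_{H^r}.
\]
The time derivatives are estimated from the equation, and rescaling gives \eqref{est}. The last assertion follows from \eqref{energy}.
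\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

Part (iii) follows from (i) and (ii) with $\rho=c_T\e^{\max\{0,1/p-d/2\}}$, because then $\Theta\le c_T^p(1+T)$. We prove (i) and (ii).

We have $\|w(0)\|_{H^s}\le\sqrt2$ and $\Theta=\delta(1+\tau_1)^\kappa$. Fix $C_0$ such that the envelope $\g^0_n:=C_0n^{-s}$ satisfies $|w(0)|_{\g^0}\le1$. Let $I=[0,\tau]\subset[0,\tau_1]\cap[0,\tau^*)$, and assume
\begin{equation}\label{boot}
Y_{\g^0}(I)\le4.
\end{equation}
Since $s>d/2+1$, this implies $\|w\|_{W^{1,\infty}}\le R$ on $I$, for a fixed $R$. We show that, for small $c$, \eqref{boot} implies $Y_{\g^0}(I)\le3$ and \eqref{goal}. The function $\tau\mapsto Y_{\g^0}([0,\tau])$ is continuous, and at most $1$ at $\tau=0$. So \eqref{boot} will hold on all these intervals, and Lemma \ref{lem:cont} will apply.

\medskip
\textbf{The general case.} If $\kappa=1$, then $\int_I\beta\,dt\le R^p\Theta$. If the system is dispersive and $(d,p)\ne(2,1)$, the exponent $q:=p/(1-\kappa)$ is allowed in Lemma \ref{lem:disp}(i). Hence
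\begin{equation}\label{Lq}
\|w\|_{L^q_IW^{1,\infty}}\lesssim\sum_nn^{1+d/2}[w]_{n,I}\lesssim1,
\end{equation}
and H\"older's inequality gives $\int_I\beta\,dt\lesssim\delta\tau^\kappa\le\Theta$. In both cases \eqref{goal} holds, and $Y_{\g^0}(I)\le2e^{C\Theta}\le3$ by Lemma \ref{lem:energy}.

\medskip
\textbf{The dispersive case with $d=2$, $p=1$.} Here $\kappa=1/2$, and $q=2$ is the forbidden endpoint. We claim that, for every $I'=[t_0,t_1]\subset I$ and every envelope $\g$ of order $L$, the quantities in \eqref{Ff} satisfy
\begin{multline}\label{claim}
\int_{I'}\big(\|\mR(F^n,w_n)\|_2+\|F^n\|_{(1)}^2\|w_n\|_2+n^{-1}\|F^n\cdot\nabla w_n\|_2+\|f^n\|_2\big)dt\\
\le C_L\,\delta|I'|^{1/2}\g_nY_\g(I').
\end{multline}
Write $G=G^\lin+G^{\rm rem}$, where $G^\lin$ is the real linear map $dG(0)$. Then $G^{\rm rem}$ satisfies \eqref{G} with $p=2$. By the proofs of \eqref{Rn} and \eqref{fn}, its contribution to the first, third and fourth terms of the integrand is
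\[
O\big(\delta\|w\|_{W^{1,\infty}}^2\g_n|w|_\g\big).
\]
The same bound holds for the second term. It also holds for the contribution to $\mR$ of the last term in
\[
\pa_tG^\lin(S_nw)=G^\lin(-iA\Delta S_nw)+G^\lin(S_n\mL w).
\]
All these are acceptable, because \eqref{Lq} with $q=4$ gives $\int_{I'}\|w\|_{W^{1,\infty}}^2dt\lesssim|I'|^{1/2}$.

The remaining terms are bilinear in $w$. It is enough to bound them by $C_L\delta\g_nY_\g(I')$ in $L^2(I'\times\R^2)$. Let $\Pi_{m,k}=\Pi_{k,m}$ be as in Lemma \ref{lem:disp}(ii), on the interval $I'$. By \eqref{boot} and $s>2$,
\begin{equation}\label{Pisum}
\sum_{m\le k}m\,\Pi_{m,k}\lesssim\sum_{m\le k}m^{3/2-s}\g_kY_\g(I')\lesssim\g_kY_\g(I').
\end{equation}
Each of $m^{-1}\nabla w_m$, $m^{-2}\Delta w_m$, $mKw_m$, $\nabla Kw_m$ is the convolution of $w_m$ with a kernel of bounded $L^1$ norm. By Minkowski's inequality, the bilinear parts of the first and third terms are therefore $O(\delta\sum_{m\le n}m\,\Pi_{m,n})$, and \eqref{Pisum} applies. The bilinear part of $f^n$ is
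\[
\delta\sum_{m\le n}\sum_k[P_n,G^\lin(w_m)]\cdot\nabla w_k+\delta\sum_{m>n}\sum_kP_n\big(G^\lin(w_m)\cdot\nabla w_k\big).
\]
A term of these sums vanishes unless $\max\{m,k\}\ge n/8$, and its norm is $O(n^{-1}mk\,\Pi_{m,k})$. For the commutator, this follows by writing it with the kernel of $P_n$ and using $|w_m(x-z)-w_m(x)|\le|z|\int_0^1|\nabla w_m(x-\zeta z)|\,d\zeta$. By symmetry in $m,k$, by \eqref{Pisum} and by \eqref{sums}, the total is
\[
\lesssim\delta\sum_{k\ge n/8}\frac kn\,\g_kY_\g(I')\lesssim\delta\g_nY_\g(I').
\]
This proves \eqref{claim}.

By \eqref{claim} and Lemma \ref{lem:L2},
\[
Y_\g(I')\le2|w(t_0)|_\g+C'_L\,\delta|I'|^{1/2}Y_\g(I').
\]
So $Y_\g(I')\le3|w(t_0)|_\g$ whenever $C'_L\delta|I'|^{1/2}\le1/3$. For $\g=\g^0$ and small $c$ we can take $I'=I$, and we get $Y_{\g^0}(I)\le3$. For general $\g$, we split $I$ into such intervals; their number is bounded in terms of $L$, since $\delta\tau^{1/2}\le\Theta\le1$. Iteration gives the first bound in \eqref{goal}, and \eqref{claim} gives the second. \qed

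\section{The profile equation}\label{sec:profile}

For the data of Theorem \ref{thm:osc}, the first $N$ components of $w(0,x)$ are $a(\e x)e^{ix\cdot\xi_0}$. Their $L^2$ norm can be as large as $\e^{-d/2}$, so that Sobolev embedding gives no uniform bound. In this section we construct a bounded approximate solution.

\begin{lemma}\label{lem:app}
Let $w(0)$ correspond to a datum of Theorem \ref{thm:osc}. If $\delta(1+\tau_1)$ is small enough, there is $w^\app\in C^1([0,\tau_1],H^\infty(\R^d))$ such that, on $[0,\tau_1]$,
\begin{gather}
\|w^\app\|_{W^{2,\infty}}+\|\pa_tw^\app\|_\infty\lesssim1,\label{app1}\\
\|\mL w^\app-\delta G(w^\app)\cdot\nabla w^\app\|_2\lesssim\delta\,\e^{s-d/2},\qquad
\|w^\app(0)-w(0)\|_2\lesssim\e^{s-d/2}.\label{app2}
\end{gather}
\end{lemma}

We look for $w^\app(t,x)=W(t,\e x,\xi_0\cdot x)$, with $W(t,y,\theta)$ defined for $(y,\theta)\in\R^d\times\T$. Under this substitution $\nabla_x$ becomes $D=\e\nabla_y+\xi_0\pa_\theta$.

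\medskip
\textbf{An anisotropic norm.} Let $\Gamma:=(\e\nabla_y,\pa_\theta)$. To $Z=\pa_y^\alpha\Gamma^{\alpha'}$ we assign the order $|Z|:=|\alpha|+|\alpha'|/6$. Put
\[
k_0:=\lfloor d/2\rfloor+1<s,\qquad d_*:=d+\tfrac16,\qquad g_*:=k_0-\tfrac12d_*\ge\tfrac5{12},
\]
and $\|W\|_*:=\sum_{|Z|\le k_0}\|ZW\|_2$. Let $(\xi,l)\in\R^d\times\mathbb Z$ be the dual variables, and let
\[
\mathfrak m:=1+|\xi|+(|\e\xi|+|l|)^6.
\]
Then $\|W\|_*$ is equivalent to $\|\mathfrak m^{k_0}\widehat W\|_2$, and the symbol of $Z$ is bounded by $\mathfrak m^{|Z|}$. The set $\{\mathfrak m\le\lambda\}$ has measure $O(\lambda^{d_*})$ for $\lambda\ge1$. All this is uniform in $\e$. The Hausdorff--Young and H\"older inequalities therefore give
\begin{equation}\label{sob}
\|ZW\|_q\lesssim\|W\|_*\qquad\text{if }2\le q\le\infty\text{ and }d_*/q>|Z|-g_*.
\end{equation}
In particular $\|W\|_*$ controls $W$, $\Gamma W$ and $\Gamma^2W$ in $L^\infty$.

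Let $r\ge1$, and let $Z_0,\dots,Z_r$ satisfy $|Z_i|\le k_0$ and $\sum_i|Z_i|\le k_0+1/6$. Then
\begin{equation}\label{prod}
\Big\|\prod_{i=0}^r|Z_iW_i|\Big\|_2\lesssim\prod_{i=0}^r\|W_i\|_*.
\end{equation}
Indeed, if at most one order is $\ge g_*$, estimate a factor of highest order in $L^2$ and the others in $L^\infty$. Otherwise
\[
\sum_i\max\{|Z_i|-g_*,0\}\le k_0+\tfrac16-2g_*<\tfrac12d_*.
\]
So there are exponents $q_i$ allowed in \eqref{sob} with $\sum_i1/q_i=1/2$, and H\"older's inequality applies.

\begin{proof}[Proof of Lemma \ref{lem:app}]
Let $a^\flat$ be the Fourier truncation of $a$ to $|\xi|\le1/\e$, and let
\[
W_0:=\big(a^\flat(y)e^{i\theta},\ \overline{a^\flat(y)}e^{-i\theta}\big).
\]
On the spectrum of $W_0$ one has $\mathfrak m\lesssim1+|\xi|$, so $\|W_0\|_*\le C_1$ for a fixed $C_1$. Let $J$ be the multiplier $\chi(\e^s(\e\xi,l))$, where $\chi$ is now a cutoff on $\R^{d+1}$. It is bounded on $L^\infty$ uniformly in $\e$, and
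\begin{equation}\label{J}
\|(1-J)U\|_2\lesssim\e^s\|\Gamma U\|_2.
\end{equation}
Consider
\begin{equation}\label{W}
\pa_tW+iA\Delta_DW=\delta J\big(G(W)\cdot DJW\big),\qquad W(0)=W_0.
\end{equation}
This is an ordinary differential equation in the space of $L^2$ functions with spectrum in a fixed large compact set. Its vector field is Lipschitz on bounded sets, so the solution exists as long as $\|W\|_*$ stays bounded.

Suppose $\|W\|_*\le4C_1$ on $[0,t]$. By \eqref{sob} and \eqref{W}, the functions $W,\Gamma W,\Gamma^2W,\pa_tW$ are bounded. For $|Z|\le k_0$, apply Lemma \ref{lem:L2} with
\[
h=ZW,\qquad F=\delta G(W),\qquad f=\delta J\big([Z,G(W)]\cdot DJW\big).
\]
By the Leibniz and chain rules, $[Z,G(W)]\cdot DJW$ is bounded pointwise by a finite sum of terms $C|Z_0JW|\,|Z_1W|\cdots|Z_rW|$, with orders as in \eqref{prod}. Note that $|Z_0|\le k_0$, because $D$ has order $1/6$ and at least one derivative of $Z$ falls on $G(W)$. Hence the integrand in \eqref{L2} is $O(\delta)$, and
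\[
\|W(t)\|_*\le2C_1+C\delta t\le3C_1\qquad\text{if }t\le\tau_1.
\]
By continuity, $W$ exists and satisfies these bounds on $[0,\tau_1]$. This gives \eqref{app1}.

The right-hand side of \eqref{W} equals $\delta G(W)\cdot DW+\delta\mathcal E$, where
\[
\mathcal E:=(J-1)\big(G(W)\cdot DJW\big)+G(W)\cdot D(J-1)W.
\]
The $\Gamma$-derivatives of $W$ up to the second are bounded in $L^\infty$, and those up to the third in $L^2$. So \eqref{J} gives $\|\mathcal E\|_2+\|\pa_\theta\mathcal E\|_2\lesssim\e^s$. By Sobolev embedding in $\theta$, every smooth $U$ satisfies
\[
\|U(\e x,\xi_0\cdot x)\|_{L^2(\R^d_x)}\lesssim\e^{-d/2}\big(\|U\|_2+\|\pa_\theta U\|_2\big).
\]
This proves the first bound in \eqref{app2}, and the regularity of $w^\app$. The second bound follows from $\|a-a^\flat\|_2\le\e^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:osc}}\label{sec:osc}

Now $\Theta=\delta(1+\tau_1)$. By Lemma \ref{lem:cont}, it is enough to prove a uniform bound for $\|w\|_{W^{1,\infty}}$. At $t=0$ such a bound follows from $\|a\|_{W^{1,\infty}}\lesssim1$. Assume that
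\[
\|w\|_{W^{1,\infty}}\le R\quad\text{on }I=[0,\tau]\subset[0,\tau_1]\cap[0,\tau^*),
\]
and that $\Theta$ is small in terms of $R$. In this section the constants implied by $\lesssim$ do not depend on $R$.

\medskip
\textbf{Low frequencies.} The difference $h:=w-w^\app$ solves
\[
\mL h=\delta G(w^\app)\cdot\nabla h+\delta\big(G(w)-G(w^\app)\big)\cdot\nabla w-\big(\mL w^\app-\delta G(w^\app)\cdot\nabla w^\app\big).
\]
Apply Lemma \ref{lem:L2} with $F=\delta G(w^\app)$ and $J=1$. By \eqref{app1} and \eqref{app2},
\[
\|h(t)\|_2\le2\|h(0)\|_2+C_R\,\delta\int_0^t\big(\|h\|_2+\e^{s-d/2}\big)dt'.
\]
If $C_R\Theta\le1$, Gronwall's lemma gives $\|h\|_2\lesssim\e^{s-d/2}\le\e$ on $I$.

\medskip
\textbf{High frequencies.} One has $\|w_n(0)\|_2\lesssim\e^{-d/2}$ for all $n$. If $n\ge\max\{2,4|\xi_0|\}$, then $|\xi\pm\xi_0|\ge n/4$ on the spectrum of $w_n$, whence $\|w_n(0)\|_2\lesssim\e^{-d/2}(\e/n)^s$. Thus $|w(0)|_\g\lesssim1$ for
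\[
\g_n:=\e^{-d/2}\big(n^{-L}+\e^sn^{-s}\big),\qquad L:=\max\{s,(d+2)^2\}.
\]
This is an envelope of order $L$. By Lemma \ref{lem:energy}, $\|w_n\|_2\lesssim\g_n$ on $I$, if $\Theta$ is small in terms of $R$.

\medskip
\textbf{Conclusion.} Take a dyadic $n_0$ with $\e^{-1/(d+2)}\le n_0<2\e^{-1/(d+2)}$, and write
\[
w=S_{n_0}w^\app+S_{n_0}h+\sum_{n>n_0}w_n.
\]
By Bernstein's inequality and $s>d/2+1$,
\[
\|w\|_{W^{1,\infty}}\lesssim1+n_0^{1+d/2}\e+\e^{-d/2}n_0^{1+d/2-L}+\e^{s-d/2}\lesssim1.
\]
So $\|w\|_{W^{1,\infty}}\le C_2$ on $I$, where $C_2$ does not depend on $R$ and may be taken larger than the initial bound. Fix $R:=2C_2$, and then fix $c$ small. By continuity the bound holds on all of $[0,\tau_1]\cap[0,\tau^*)$. Hence $\int_I\beta\,dt\le R^p\Theta$, and Lemma \ref{lem:cont} applies. \qed

\section{A resonant system}\label{sec:resonant}

We go back to the original variables. Put
\[
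\mS_j:=\pa_t+\frac ij\Delta,\qquad\pa_0:=\frac{\xi_0\cdot\nabla}{|\xi_0|^2},\qquad\Phi(z):=e^z-1,\qquad
\mu:=\begin{cases}p-1&\text{if }p\ge3,\\4&\text{if }p\le2,\end{cases}
\]
and consider
\begin{equation}\label{ex}
\begin{cases}
\mS_1v_1=0,\\
\mS_{p+1}v_2=-i\,v_1^p\,\pa_0v_1+i\,\overline{v_1}^{\,p-1}v_3\,\pa_0\overline{v_1},\\
\mS_{2p+1}v_3=-i\,v_1^{p-1}v_2\,\pa_0v_1,\\
\mS_\mu v_4=-i\,\Phi(|v|^2)\,v_1^{\mu-1}\pa_0v_1.
\end{cases}
\end{equation}
The numbers $(\mu_1,\dots,\mu_4):=(1,p+1,2p+1,\mu)$ are positive and distinct, and all the $b_{\ell jj}$ vanish. Also $\mu+1\ge p$. So \eqref{ex} is a dispersive system of order $p$, with $\lambda_j=1/\mu_j$. Given the free wave $v_1$, the equations for $v_2,v_3$ are linear and contain no first derivatives of these unknowns. Hence, for data in $H^s$, the first three equations have a unique global solution in $C([0,\infty),L^2)$.

For any $\rho>0$ and $\e\in(0,1]$, make the Galilean change of variables
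\begin{equation}\label{gal}
v_j(t,x)=\rho\,e^{i\mu_j\phi}\,V_j(t,x+2t\xi_0/\e),\qquad\phi:=\frac{x\cdot\xi_0}\e+\frac{t|\xi_0|^2}{\e^2}.
\end{equation}
With $\Lambda:=\rho^p/\e$ and $Q_j:=V_1^{j-1}(V_1-i\e\pa_0V_1)$, system \eqref{ex} becomes exactly
\begin{equation}\label{exV}
\begin{aligned}
\mS_1V_1&=0,&\qquad\mS_{p+1}V_2&=\Lambda(Q_pV_1+\overline{Q_p}V_3),\\
\mS_{2p+1}V_3&=\Lambda Q_pV_2,&\mS_\mu V_4&=\e^{-1}\rho^{\mu-1}\Phi(\rho^2|V|^2)\,Q_\mu.
\end{aligned}
\end{equation}
Since $\Phi(z)\ge z$,
\begin{equation}\label{nu}
\Re\mS_\mu V_4\ge\frac{\rho^{\mu+1}}{2\e}\,|V|^2\qquad\text{wherever }\Re Q_\mu\ge\tfrac12.
\end{equation}
Let $B_r$ be the closed ball of radius $r$ centred at the origin. The first lemma shows that a solution cannot be large for long.

\begin{lemma}\label{lem:test}
Let $0<\tau\le1$ and $\nu>0$. Let $V\in C([0,\tau],H^s)\cap C^1([0,\tau],H^{s-2})$ satisfy $V_4(0)=0$, and $\Re\mS_\mu V_4\ge\nu|V|^2$ on $[0,\tau]\times B_1$. Then
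\begin{equation}\label{test}
\int_0^{\tau/2}\!\!\int_{B_{1/2}}|V|^2\,dx\,dt\le\frac C{\nu^2\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[3/4,\infty)$. Put $\psi:=\zeta(t/\tau)\zeta(|x|)$ and $X:=\iint|V|^2\psi^4$. Then $|\pa_t\psi^4|+|\Delta\psi^4|\le C\tau^{-1}\psi^2$. By integration by parts and the Cauchy--Schwarz inequality,
\[
\nu X\le\Re\iint V_4\Big(-\pa_t+\frac i\mu\Delta\Big)\psi^4\le\frac C\tau\iint|V|\psi^2\le C\tau^{-1/2}X^{1/2}.\qedhere
\]
\end{proof}

Fix $\ph\in C_c^\infty(\R^d)$ with $0\le\ph\le1$ and $\ph=1$ on $B_1$. For $\ell\in[1,2]$ put $\ph_\ell:=\ph(\cdot/\ell)$, and take
\begin{equation}\label{V0}
V(0)=(\ph_\ell,0,0,0).
\end{equation}
Then $V_1-\ph_\ell=O(t)$ in every Sobolev norm. So there is $\tau_0\in(0,1]$, independent of $\e,\rho,\ell$, such that
\begin{equation}\label{pos}
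|V_1|\ge\tfrac12,\qquad\Re Q_\mu\ge\tfrac34\qquad\text{on }[0,\tau_0]\times B_1.
\end{equation}

\begin{lemma}\label{lem:amp}
Let $p\le2$, $\eta\in(0,1)$, $\e^{1-\eta}\le\rho^p\le1$ and $\tau:=12|\log\e|/\Lambda$. If $\e$ is small in terms of $\eta$, then $\tau\le\tau_0$, and the solution of the first three equations of \eqref{exV} with datum \eqref{V0} satisfies
\begin{equation}\label{amp}
\int_0^{\tau/2}\!\!\int_{B_{1/2}}|V_2|^2\,dx\,dt\gtrsim\e^{-11}.
\end{equation}
On the other hand, $\nu:=\rho^{\mu+1}/(2\e)$ satisfies $\nu^{-2}\tau^{-1}\le4\e^{-9}$.
\end{lemma}

\begin{proof}
We have $\e^{-\eta}\le\Lambda\le\e^{-1}$, so $\e\le\tau\le12\e^\eta|\log\e|$. Also $\rho\ge\e$ and $\mu=4$, so $\nu\ge\e^4/2$. This gives the last assertion.

Compare $U:=(V_2,V_3)$ with
\[
U^0=(V_2^0,V_3^0):=\ph_\ell\big(\sinh(\Lambda t\ph_\ell^p),\ \cosh(\Lambda t\ph_\ell^p)-1\big).
\]
This function vanishes at $t=0$ and solves $\pa_tV_2^0=\Lambda\ph_\ell^p(\ph_\ell+V_3^0)$, $\pa_tV_3^0=\Lambda\ph_\ell^pV_2^0$. On $[0,\tau]$,
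\begin{gather*}
\|Q_p-\ph_\ell^p\|_\infty+\|Q_pV_1-\ph_\ell^{p+1}\|_2\lesssim\tau,\\
\|U^0\|_2\lesssim e^{\Lambda t},\qquad\|\Delta U^0\|_2\lesssim|\log\e|^2e^{\Lambda t}.
\end{gather*}
The matrix that couples $V_2$ and $V_3$ in \eqref{exV} has norm $\Lambda|Q_p|\le\Lambda(1+C\tau)$. So the $L^2$ estimate for $U-U^0$ gives
\[
\|(U-U^0)(t)\|_2\lesssim\int_0^te^{\Lambda(1+C\tau)(t-t')}\big(\Lambda\tau+|\log\e|^2\big)e^{\Lambda t'}dt'
\lesssim e^{C\Lambda\tau^2}\,\tau|\log\e|^2\,e^{\Lambda t}.
\]
This is $o(1)e^{\Lambda t}$ as $\e\to0$, uniformly in $\rho,\ell,t$. On $B_{1/2}$ one has $V_2^0=\sinh(\Lambda t)$. Therefore $\|V_2(t)\|_{L^2(B_{1/2})}\gtrsim e^{\Lambda\tau/2}=\e^{-6}$ for $t\in[\tau/2-1/\Lambda,\tau/2]$. Since $1/\Lambda\ge\e$, \eqref{amp} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:blow}}\label{sec:blow}

In (i) and (ii) we use system \eqref{ex}. The last three components of the profile are zero, and we identify $a$ with its first component. In each case $c_*\in(0,1]$ is a constant so small that $\|a\|_{H^s}\le1$.

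\medskip
\textbf{Oscillating data.} Take $a=c_*\ph$ and $\rho=c_*\e^\s$. Then \eqref{V0} holds with $\ell=1$, and $\Lambda=c_*^p\e^{p\s-1}\to\infty$. Suppose $T^*>\tau$, with $\tau\le\tau_0$. By \eqref{nu} and \eqref{pos}, inequality \eqref{test} holds with $\nu=\rho^{\mu+1}/(2\e)$. Since $|V_1|\ge1/2$, it gives $\tau\le C/\nu$.

If $p\ge3$ or $\s\le0$, then $\nu\gtrsim\Lambda$, and so $T^*\lesssim1/\Lambda$ for small $\e$. If $p\le2$ and $0<\s<1/p$, apply Lemma \ref{lem:amp} with $\eta=(1-p\s)/2$. For $\tau=12|\log\e|/\Lambda$ and small $\e$, \eqref{amp} contradicts \eqref{test}. Hence $T^*\le12|\log\e|/\Lambda$. This proves (i).

\medskip
\textbf{Concentrating data with $\s<0$.} Take $a(x)=c_*\ph(x)e^{ix\cdot\xi_0}$ and $\rho=c_*\e^\s$. The function $v(\e^2t,\e x)$ solves \eqref{ex} with the right-hand sides multiplied by $\e$. Apply to it the change of variables \eqref{gal}, with $1$ in place of $\e$. Then \eqref{V0} and \eqref{pos} hold. Suppose $T^*>\tau_0\e^2$. Since $\Phi(z)/z$ is increasing, on $[0,\tau_0]\times B_1$ we have
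\[
\Re\mS_\mu V_4=\e\rho^{\mu-1}\Phi(\rho^2|V|^2)\,\Re Q_\mu\ge\nu|V|^2,\qquad\nu:=2\e\rho^{\mu-1}\Phi(\rho^2/4).
\]
Lemma \ref{lem:test} gives $\tau_0\le C/\nu$. But $\nu\to\infty$ as $\e\to0$. Hence $T^*\le\tau_0\e^2$ for small $\e$.

\medskip
\textbf{Concentrating data with $d=p=1$ and $0\le\s<1/2$.} This is the only case left in (ii). For integers $j\ge1$, put
\[
a_j(x):=c_*\,j^{-2}\,2^{-j/2}\ph(2^{-j}x)\,e^{ix\xi_0},
\]
so that $\|a_j\|_{H^r}\le C_rc_*j^{-2}$ for every $r$. For $\e\in[2^{-j},2^{1-j}]$,
\[
\e^\s a_j(x/\e)=\rho\,\ph_\ell(x)e^{ix\xi_0/\e},\qquad\ell:=2^j\e\in[1,2],\quad\rho:=c_*j^{-2}2^{-j/2}\e^\s.
\]
For large $j$, Lemma \ref{lem:amp} applies with $\eta=(1/2-\s)/2$. We now place the functions $a_j$ so far apart that they do not interfere.

Let $\mathcal K$ be the closed ball of $H^4(\R)$ of radius $\sum_j\|a_j\|_{H^4}$, with the weak topology. It is compact and metrizable. Fix $j$. For $b\in\mathcal K$ and $\e\in[2^{-j},2^{1-j}]$, solve the first three equations of \eqref{ex} with datum $(\e^\s b(x/\e),0,0)$. Define $V_1^b,V_2^b,V_3^b$ by \eqref{gal}, with the above $\rho$. The map
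\[
(b,\e)\mapsto(V_1^b,\pa_xV_1^b,V_2^b)\in C([0,1]\times B_1)
\]
is continuous. Indeed, for $t\in[0,1]$ the functions $(v_1,v_2,v_3)$ are bounded in $H^4\times H^3\times H^3$, and their time derivatives in $H^2\times H^1\times H^1$, uniformly in $(b,\e)$. Along a convergent sequence of parameters, Ascoli's theorem gives a subsequence along which $v_1,\pa_xv_1,v_2,v_3$ converge locally uniformly. The limit solves the same equations with the limit datum, and it is identified by uniqueness in $L^\infty L^2$.

By compactness, this map is uniformly continuous. Two elements of $\mathcal K$ that agree on $[-R,R]$ are uniformly close in $\mathcal K$ when $R$ is large. So there is $R_j$, with $\mathrm{supp}\,a_j\subset[-R_j,R_j]$, such that every $b\in\mathcal K$ equal to $a_j$ on $[-R_j,R_j]$ satisfies
\begin{equation}\label{close}
|Q_\mu^b-Q_\mu^{a_j}|+|V_2^b-V_2^{a_j}|\le\tfrac14\quad\text{on }[0,1]\times B_1,\quad\text{for all }\e\in[2^{-j},2^{1-j}].
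\end{equation}

Choose points $x_j$ such that the intervals $[x_j-R_j,x_j+R_j]$ are disjoint, and put
\[
a:=\sum_{j\ge1}a_j(\cdot-x_j)\in H^\infty.
\]
Given a small $\e$, choose $j$ with $\e\in[2^{-j},2^{1-j}]$. The lifespan does not change if $a$ is replaced with $b:=a(\cdot+x_j)$, and $b$ satisfies \eqref{close}. Let $\tau$ be as in Lemma \ref{lem:amp}. By \eqref{pos} and \eqref{close}, $\Re Q_\mu^b\ge1/2$ on $[0,\tau]\times B_1$, and \eqref{amp} holds for $V_2^b$. If $T^*>\tau$, this contradicts \eqref{nu} and \eqref{test}. Hence $T^*\le\tau\le12\e^\eta|\log\e|$, and (ii) is proved.

\medskip
\textbf{Vanishing dispersion.} Take the equation $\pa_tv=(\Re v)^p\,\pa_0v$ and $a=c_*\ph$. Then $z:=(\Re v)^p$ is a $C^1$ solution of the Burgers equation $\pa_tz=z\,\pa_0z$. Its characteristics are straight lines, and they cannot cross before $T^*$. So $T^*\le1/\max\pa_0z(0)$. In both cases \eqref{data}, $\max\pa_0z(0)\gtrsim\e^{p\s-1}$ for small $\e$. This proves (iii). \qed

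\begin{remark}[\emph{Polynomial examples}]
The fast growth of $\Phi$ was used only for concentrating data with $\s<0$. In all the other cases one can take $\Phi(z)=z$, and then \eqref{ex} has polynomial coefficients.
\end{remark}

\section{Appendix. Strichartz and bilinear estimates}\label{sec:app}

Assume that all the $\omega_j$ are nonzero. Let $q<\infty$, with $q\ge4$ if $d=1$, $q>2$ if $d=2$, and $q\ge2$ if $d\ge3$. The Strichartz estimates (see \cite{KT}) state that, for real $\omega\ne0$,
\begin{equation}\label{str}
\|e^{-it\omega\Delta}f\|_{L^q(\R,L^r)}\lesssim\|f\|_2,\qquad\frac2q+\frac dr=\frac d2.
\end{equation}
For $d=2$, real $\omega,\omega'\ne0$ and $m\le n$, we also use
\begin{equation}\label{bil}
\big\|(e^{-it\omega\Delta}P_mf)(e^{-it\omega'\Delta}P_ng)\big\|_{L^2(\R\times\R^2)}\lesssim(m/n)^{1/2}\|P_mf\|_2\|P_ng\|_2.
\end{equation}
For $\omega=\omega'$ this is the estimate of \cite{Bo}. We recall the proof, which is the same in general. If $m/n$ is bounded below, use \eqref{str} with $q=r=4$. If $m/n$ is small, put $\phi_\zeta(\xi):=\omega|\xi|^2+\omega'|\zeta-\xi|^2$. The space-time Fourier transform of the product at $(\tau,\zeta)$ is a constant times
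\[
\int_{\{\phi_\zeta=\tau\}}\widehat{P_mf}(\xi)\,\widehat{P_ng}(\zeta-\xi)\,\frac{d\mathcal H^1(\xi)}{|\nabla\phi_\zeta(\xi)|}.
\]
On the support of the integrand, $|\xi|\le2m$ and $|\nabla\phi_\zeta|\gtrsim n$. The level curves are circles or lines, so the measure in this integral gives the support a mass $O(m/n)$. The Cauchy--Schwarz inequality, the coarea formula and Plancherel's theorem give \eqref{bil}.

\begin{lemma}\label{lem:disp}
Let $w$ solve \eqref{w} on $I$, with all the $\omega_j$ nonzero. The following bounds hold with constants independent of $I$.

(i) For $q$ as above, $\|w_n\|_{L^q_IL^\infty}\lesssim n^{d/2-1/q}[w]_{n,I}$.

(ii) If $d=2$ and $m\le n$, then
\[
\Pi_{m,n}:=\sup_{z\in\R^2}\big\|\,|w_m(t,x+z)|\,|w_n(t,x)|\,\big\|_{L^2(I\times\R^2)}\lesssim m^{1/2}[w]_{m,I}[w]_{n,I}.
\]
\end{lemma}

\begin{proof}
Split $I$ into $n$ intervals $I'=[t_0,t_1]$ such that $\|\mL w_n\|_{L^1_{I'}L^2}\le n^{-1}\|\mL w_n\|_{L^1_IL^2}$. On each of them, Duhamel's formula gives the pointwise bound
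\[
|w_n(t)|\le|e^{-i(t-t_0)A\Delta}w_n(t_0)|+\int_{I'}|e^{-i(t-t')A\Delta}\mL w_n(t')|\,dt'.
\]
The right-hand side is a superposition of moduli of free waves, whose $L^2$ norms add up to at most $[w]_{n,I}$. By \eqref{str} and the inequalities of Minkowski and Bernstein, $\|w_n\|_{L^q_{I'}L^\infty}\lesssim n^{d/2-2/q}[w]_{n,I}$. Summing the $q$-th powers over the $n$ intervals proves (i).

For (ii), take the common refinement of the partitions for $m$ and $n$. It has at most $2n$ intervals. Apply \eqref{bil} to each pair of components, noting that translations commute with the free flow. On each interval the norm is then $O((m/n)^{1/2}[w]_{m,I}[w]_{n,I})$. Summing the squares proves (ii).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BH} P. Baldi, E. Haus, \emph{Size of data in implicit function problems and singular perturbations for nonlinear Schr\"odinger systems}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 1051--1091. Theorem numbers refer to arXiv:1906.12290.

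\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. 1998, no. 5, 253--283.

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{ES} I. Ekeland, \'E. S\'er\'e, \emph{A surjection theorem for maps with singular perturbation and loss of derivatives}, J. Eur. Math. Soc. 23 (2021), 3323--3349.

\bibitem{Hi} H. Hirayama, \emph{Well-posedness and scattering for a system of quadratic derivative nonlinear Schr\"odinger equations with low regularity initial data}, arXiv:1309.4336.

\bibitem{IW} M. Ikeda, Y. Wakasugi, \emph{Small-data blow-up of $L^2$-solution for the nonlinear Schr\"odinger equation without gauge invariance}, Differential Integral Equations 26 (2013), 1275--1285.

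\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, \emph{Coherent and focusing multidimensional nonlinear geometric optics}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 51--113.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KTz} H. Koch, N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. 2003, no. 26, 1449--1464.

\bibitem{MR} G. M\'etivier, J. Rauch, \emph{Dispersive stabilization}, Bull. Lond. Math. Soc. 42 (2010), 250--262. Theorem numbers refer to arXiv:0903.2167.

\bibitem{Me} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem{OS} T. Ozawa, H. Sunagawa, \emph{Small data blow-up for a system of nonlinear Schr\"odinger equations}, J. Math. Anal. Appl. 399 (2013), 147--155.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001), 443--544.

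\bibitem{TZ} B. Texier, K. Zumbrun, \emph{Nash--Moser iteration and singular perturbations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 28 (2011), 499--527.

\end{thebibliography}

\end{document}
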